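\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Singularities of projection varieties via $\PP^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projection varieties are the images of Richardson varieties under the
natural maps between flag varieties. Billey and Coskun, and
independently Knutson, Lam and Speyer, proved that they are normal
with rational singularities. We give a short proof which assumes
nothing about the singularities of Schubert or Richardson varieties,
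or about the cohomology of line bundles on them. After an exchange of
the roles of points and flags, both properties follow from one
induction on $\PP^1$-bundles, of the kind introduced by Seshadri and
Brion.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}\label{s:intro}

A {\em Richardson variety} $R(u,v)$ in a flag variety $G/P$ is obtained
by intersecting a Schubert variety $X_u$ with an opposite Schubert
variety $X^v$. Each parabolic subgroup $Q \supset P$ determines a map
\[
\pi_Q : G/P \rightarrow G/Q,
\]
and the reduced image $\pi_Q(R(u,v))$ is called a {\em projection
variety}, or a projected Richardson variety. In Type A Grassmannians,
these are the positroid varieties of \cite{KLS:positroid}. The purpose
of this paper is to give a simple proof of the following theorem of
Billey and Coskun \cite[Theorem 1.1]{BC}.

\begin{theorem}\label{main}
For any parabolic subgroups $P \subset Q$ of a connected complex linear
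algebraic group $G$, the image in $G/Q$ of a Richardson variety in
$G/P$ is normal and has rational singularities.
\end{theorem}

The proof in \cite{BC} rests on three substantial results. First,
Richardson varieties have rational singularities
\cite[Theorem 4.1.1]{Brion:flag}. Second, a nef line bundle on $G/P$ has
no higher cohomology on a Richardson variety, and its sections there
extend to $G/P$ \cite[Theorem 4.2.1]{Brion:flag}. The third is a
theorem of Koll\'ar \cite[Theorem 7.1]{kollar}, which carries rational
singularities down to the image. The independent proof of Knutson, Lam
and Speyer \cite{KLS} applies in every characteristic. It avoids
Koll\'ar's theorem by using the $P$-Bruhat order to find a Richardson
variety birational to the image, but it still needs rational
resolutions of Richardson varieties and the cohomological results of
\cite{BL}. One can also transfer the question to a Kac--Moody flag
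variety by means of the atlases of He--Knutson--Lu (see \cite{BH}),
Galashin--Karp--Lam \cite{GKL} and Huang \cite{huang}.
\smallskip

Our proof uses none of these results. Besides the basic structure
theory of parabolic subgroups and the formal properties of rational
singularities, it needs only the cohomology of $\PP^1$. In particular,
the theorems on Schubert and Richardson varieties come out as the
special case $Q=P$.

The idea is to hold a point of $G/Q$ fixed and to move the two flags
that define the Richardson variety. The pairs of flags for which the
projection contains the given point form a subvariety
$Y \subset G/B \times G/B$. Up to smooth morphisms, every singularity of
the projection variety occurs on $Y$. The advantage of $Y$ is that
$G/B \times G/B$ is a $\PP^1$-bundle in many ways. We show by induction
that the non-rational locus of $Y$ is a union of fibers for each of
these bundles, which forces it to be empty. The induction runs over all
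subvarieties stable under a certain group $K \subset G \times G$, so we
prove a more general statement (Theorem~\ref{stable}).
\smallskip

Both parts of the argument have precedents. The space $(G\times G)/K$
was introduced by Lusztig, and He and Lam \cite[Section 4]{HL} showed
that open projected Richardson varieties are the transverse
intersections of its Borel orbits with a copy of $G/Q$. Our passage to
$Y$ is a form of their observation. The descending induction is due to
Seshadri \cite{seshadri}, who used it to prove that Schubert varieties
are normal. Brion \cite{Brion:orbit,Brion:mf} extended it to show that
multiplicity-free subvarieties of flag varieties have rational
singularities. Once Lemma~\ref{lines} is known, Theorem~\ref{stable} is
a case of Brion's theorem. We prove it in full instead of quoting it,
treating normality and rationality in a single step. In working with
projections we are close to Larson's recent proof of $F$-rationality
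for multiplicity-free varieties; he notes that his argument adapts to
rational singularities \cite[Lemmas 3.1 and 3.3, Remark 3.4]{larson}.
The contribution of this paper is to join the two ideas by means of
Lemma~\ref{lines}, which requires no description of the orbits of $K$.
To our knowledge, Theorem~\ref{main} has not been proved in this way
before.
\smallskip

The paper has two further sections. In Section~\ref{s:bundles}, we
define the non-rational locus and prove the one cohomological lemma that
we need. In Section~\ref{s:projection}, we prove Theorem~\ref{stable},
deduce Theorem~\ref{main}, and illustrate the construction in the
Grassmannian $G(2,4)$.

\section{The singularities of subvarieties of $\PP^1$-bundles}\label{s:bundles}

In this section, we show that rational singularities can fail only
along whole fibers when a subvariety of a $\PP^1$-bundle is birational
to a base with rational singularities. Varieties are reduced,
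irreducible and defined over $\CC$. Subvarieties are closed, and
$\PP^1$-bundles are locally trivial in the Zariski topology. Our
general references are \cite{hartshorne,KM}.

\begin{definition}\label{def:N}
Let $f:\widetilde{X} \rightarrow X$ be a resolution of singularities of
a variety $X$. The {\em non-rational locus} $N(X)$ is the support of the
coherent sheaf
\[
\FF_f = \big(f_*\OO_{\widetilde{X}}/\OO_X\big) \oplus
\bigoplus_{i>0} R^if_*\OO_{\widetilde{X}}.
\]
We say that $X$ has {\em rational singularities} if $N(X)$ is empty.
\end{definition}

\begin{remark}\label{rem:N}
It is standard that if $\FF_f$ vanishes for one resolution, then it
vanishes for every resolution \cite[Theorem 5.10]{KM}. Applied to open
subsets of $X$, this shows that $N(X)$ does not depend on $f$. The set
$N(X)$ is closed and contains no smooth point of $X$. It contains every
non-normal point, because $f$ factors through the normalization. Hence,
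rational singularities in this sense include normality.

If $h: X' \rightarrow X$ is a smooth morphism of varieties, then the
base change $f'$ of $f$ is a resolution of $X'$. Flat base change
\cite[III.9.3]{hartshorne} gives $\FF_{f'} = h^*\FF_f$, so
\begin{equation}\label{eq:smooth}
N(X') = h^{-1}(N(X)).
\end{equation}
\end{remark}

\begin{lemma}\label{bundle}
Let $p: E \rightarrow S$ be a $\PP^1$-bundle over a variety with
rational singularities. Let $Y \subset E$ be a subvariety which maps
birationally onto $S$. Then $N(Y)$ is a union of fibers of $p$.
\end{lemma}

\begin{proof}
Choose a resolution $f: \widetilde{Y} \rightarrow Y$, and regard
sheaves on $Y$ as sheaves on $E$.
\smallskip

\noindent Step 1. We show that $p_*\FF_f=0$. The map $g = p\circ f$ is
a resolution of $S$, so $g_*\OO_{\widetilde{Y}} = \OO_S$ and
$R^ig_*\OO_{\widetilde{Y}}=0$ for $i>0$. Since the fibers of $p$ are
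curves, $R^jp_*$ vanishes on coherent sheaves for $j \geq 2$. Thus the
Leray spectral sequence of $p \circ f$ has only two columns, and
$p_*R^if_*\OO_{\widetilde{Y}}$ is a quotient of
$R^ig_*\OO_{\widetilde{Y}}$. It is therefore zero for $i>0$.

For the remaining summand of $\FF_f$, use the exact sequence
\[
p_*\OO_Y \rightarrow g_*\OO_{\widetilde{Y}} \rightarrow
p_*\big(f_*\OO_{\widetilde{Y}}/\OO_Y\big) \rightarrow R^1p_*\OO_Y .
\]
The first map is onto, since its target is $\OO_S$ and its image
contains $1$. Since $R^2p_*$ kills the ideal sheaf of $Y$, the last term
is a quotient of $R^1p_*\OO_E=0$. Hence $p_*\FF_f=0$.
\smallskip

\noindent Step 2. Suppose that $N(Y)$ meets a fiber $p^{-1}(s)$ without
containing it. After replacing $S$ by an affine neighborhood of $s$, we
may assume that $E = \PP^1\times S$ and that $N(Y)$ is disjoint from
$\{\infty\}\times S$. Then $\FF_f$ is a non-zero coherent sheaf whose
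support lies in the affine open set $\mathbb{A}^1\times S$. It has a
non-zero section there, and this section extends by zero to $E$. This
contradicts Step 1.
\end{proof}

\section{Projection Varieties}\label{s:projection}

In this section, we apply Lemma~\ref{bundle} to subvarieties of
$G/B\times G/B$ and then deduce Theorem~\ref{main}. The radical of $G$
lies in every parabolic subgroup and acts trivially on every flag
variety, so we may assume that $G$ is semi-simple.

\begin{notation}
Fix subgroups $T \subset B \subset P \subset Q$, where $T$ is a maximal
torus and $B$ is a Borel subgroup. We identify elements of the Weyl
group with chosen representatives in $G$, and write $w_0$ for the
longest element. As in \cite{BC}, we set
\[
X_u = \overline{BuP}/P, \qquad X^v = w_0X_v, \qquad
R(u,v) = X_u\cap X^v.
\]
Let $U \subset B$ be the unipotent radical of $Q$, and let
\[
K = \{(a,b)\in Q\times Q \ | \ aU=bU\}.
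\]
This group is the product of the diagonal copy of $Q$ with the normal
subgroup $U\times U$. It acts on the double flag variety
$D = G/B\times G/B$.

Let $P_1,\dots,P_r$ be the parabolic subgroups that are minimal among
those strictly containing $B$. The $2r$ maps
\[
D \rightarrow G/P_i\times G/B, \qquad D \rightarrow G/B\times G/P_i
\]
are $G\times G$-equivariant $\PP^1$-bundles. We call them the
{\em elementary projections}, and we call their fibers {\em lines}.
\end{notation}

We use three textbook facts about parabolic subgroups \cite{borel}.
\begin{enumerate}
\item[(i)] The groups $P_1,\dots,P_r$ generate $G$.
\item[(ii)] Any two parabolic subgroups contain a common maximal torus.
\item[(iii)] Let $\alpha$ be a root of $G$ with respect to a maximal
torus of a parabolic subgroup $H$. Then $H$ contains at least one of the
root subgroups $U_{\alpha}$, $U_{-\alpha}$. If it contains only one,
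then that one lies in the unipotent radical of $H$.
\end{enumerate}

\begin{theorem}\label{stable}
Every $K$-stable subvariety of $D$ is normal and has rational
singularities.
\end{theorem}

The following lemma is all that the proof needs to know about $K$.

\begin{lemma}\label{lines}
If a closed $K$-stable subset $Y\subset D$ contains two points of a
line, then it contains the whole line.
\end{lemma}

\begin{proof}
By symmetry, we may write the line as $\ell\times\{y\}$ with
$\ell = gP_i/B$. Let $B_y$ be the Borel subgroup fixing $y$, and consider
the slice
\[
Y_y = \{x\in G/B \ | \ (x,y)\in Y\}.
\]

We claim that $Y_y$ is stable under some Borel subgroup $B'$ of $G$. If
$b\in Q\cap B_y$ and $a\in bU$, then $(a,b)$ lies in $K$ and sends
$(x,y)$ to $(ax,y)$. So $Y_y$ is stable under the closed solvable group
$(Q\cap B_y)U$. By (ii), $Q\cap B_y$ contains a maximal torus of $G$.
Let $\alpha$ be a root with respect to this torus. By (iii), if $Q$
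contains both of $U_{\pm\alpha}$, then $Q\cap B_y$ contains one of them,
and otherwise $U$ contains one of them. Thus $(Q\cap B_y)U$ has
dimension at least $\dim B$, and its identity component is the desired
Borel subgroup $B'$.

Now choose a maximal torus of $G$ in $B'\cap gP_ig^{-1}$. The Levi
subgroup of $gP_ig^{-1}$ containing this torus has exactly two roots
$\pm\beta$, and it acts on $\ell\cong\PP^1$ through a surjection onto
$PGL(2)$. Hence each of $U_{\pm\beta}$ has two orbits on $\ell$, a point
and its complement. By (iii), one of these two groups lies in $B'$, so
it preserves the closed set $Y_y\cap \ell$. If this set has two points,
then it contains the dense orbit and equals $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $Y\subset D$ be a $K$-stable subvariety. By descending induction, we
may assume that all $K$-stable subvarieties of larger dimension have
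rational singularities. Let $p$ be any elementary projection. We claim
that $N(Y)$ is a union of fibers of $p$.

Set $S=p(Y)$ and $E=p^{-1}(S)$, so that $E$ is a $K$-stable subvariety
containing $Y$. If $E=Y$, then $N(Y)=p^{-1}(N(S))$ by
\eqref{eq:smooth}, and the claim holds. If $E\neq Y$, then $E$ has
rational singularities by induction, and so does $S$ by
\eqref{eq:smooth}. By Lemma~\ref{lines}, the map $Y\rightarrow S$ is
bijective over the non-empty open set $p(E-Y)$. It is therefore
birational, because the characteristic is zero. The claim now follows
from Lemma~\ref{bundle}.

The claim says that the preimage of $N(Y)$ in $G\times G$ is stable
under right multiplication by each $P_i\times B$ and each $B\times P_i$.
These groups generate $G\times G$ by (i), so $N(Y)$ is either empty or
all of $D$. Since $N(Y)$ contains no smooth point of $Y$, it is empty.
\end{proof}

It remains to relate projection varieties to $K$-stable subvarieties.

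\begin{proof}[Proof of Theorem \ref{main}]
Let $\Pi=\pi_Q(R(u,v))$, where $R(u,v)$ is non-empty. The set
\[
Z_u = \{gB \ | \ g^{-1}P\in X_u\} = \overline{Pu^{-1}B}/B
\]
is a $B$-stable subvariety of $G/B$. Define $Z_v$ in the same way, and
let
\[
Y = Q\cdot(Z_u\times Z_v) \subset D,
\]
where $Q$ acts diagonally. As the image of the projective variety
$Q\times^B(Z_u\times Z_v)$, the set $Y$ is closed and irreducible. Since
$U\times U$ preserves $Z_u\times Z_v$, we have
$Y=K\cdot(Z_u\times Z_v)$. By Theorem~\ref{stable}, $N(Y)$ is empty.

Consider the two maps
\begin{align*}
\rho &: G\rightarrow G/Q, & \rho(g) &= gQ,\\
\phi &: G\rightarrow D, & \phi(g) &= (g^{-1}B,\ g^{-1}w_0B).
\end{align*}
The map $\rho$ is smooth and surjective. The stabilizer of $(B,w_0B)$ in
$G$ is $T$, and $\dim G/T=\dim D$. So $\phi$ is a principal $T$-bundle
over an open subset of $D$, and it is also smooth. For $g\in G$, we have
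\begin{align*}
\rho(g)\in\Pi
&\iff gqP\in X_u\cap w_0X_v \ \text{ for some } q\in Q\\
&\iff (q^{-1}g^{-1}B,\ q^{-1}g^{-1}w_0B)\in Z_u\times Z_v
\ \text{ for some } q\in Q\\
&\iff \phi(g)\in Y.
\end{align*}
The schemes $\rho^{-1}(\Pi)$ and $\phi^{-1}(Y)$ are reduced, being smooth
over reduced schemes. Hence they are the same subscheme $V$ of $G$. As a
$T$-bundle over an open subset of $Y$, the scheme $V$ is irreducible,
and so is its image $\Pi$. Applying \eqref{eq:smooth} to the smooth maps
$V\rightarrow \Pi$ and $V\rightarrow Y$ gives
\[
\rho^{-1}(N(\Pi)) = N(V) = \phi^{-1}(N(Y)) = \emptyset.
\]
Since $\rho$ is surjective, $N(\Pi)$ is empty. Thus $\Pi$ is normal and
has rational singularities.
\end{proof}

\begin{example}
Let $G=SL(4)$, let $G/P$ be the variety of flags
$V_1\subset V_2\subset\CC^4$, and let $G/Q=G(2,4)$, where $Q$ fixes the
plane $\Lambda_0$. Given opposite flags $F_\bullet$ and $F'_\bullet$, the
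condition $V_1\subset F_3\cap F_3'$ defines a Richardson variety. Its
projection is
\[
\Pi=\{\Lambda\in G(2,4) \ | \ \Lambda\cap F_3\cap F_3'\neq 0\},
\]
a three-dimensional quadric cone with vertex $F_3\cap F_3'$. Fixing the
plane and moving the flags gives
\[
Y=\{(F_\bullet,F'_\bullet)\in D \ | \
\Lambda_0\cap F_3\cap F_3'\neq 0\}.
\]
Let $(a_1,a_2)$ and $(b_1,b_2)$ be the restrictions to $\Lambda_0$ of
linear forms defining $F_3$ and $F_3'$. Then $Y$ has the equation
$a_1b_2-a_2b_1=0$, which exhibits the same singularity times a smooth
factor. The equation is linear in each pair of variables, in agreement
with Lemma~\ref{lines}.
\end{example}

\begin{remark}
Rational singularities are Cohen-Macaulay \cite[Theorem 5.10]{KM}, so we
recover this property of projection varieties as well. The proofs in
\cite{BC,KLS} pass through the equality
$R\pi_{Q*}\OO_{R(u,v)}=\OO_\Pi$. Our proof neither uses nor establishes
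that equality. Like \cite{BC} and unlike \cite{KLS}, it is confined to
characteristic zero, which enters through resolutions of singularities
and through the birationality of a generically bijective map.
\end{remark}

\end{document}
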